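\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Od}{\mathcal{O}(d)}
\newcommand{\SOd}{\mathcal{SO}(d)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Risk}{\mathsf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sk}{skew}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\diag}{diag}

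\title{The Minimax Risk of Orthogonal and Rotation Group Synchronization in Every Dimension and at Every Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax risk of estimating $n$ orthogonal or rotation matrices of size $d$ from the measurements $Y_{ij}=Z_i^*Z_j^{*\T}+\sigma W_{ij}$, each available with probability $p$. The only assumption is $np\to\infty$, and the result is uniform in $d\geq2$ and $\sigma\geq0$. When $\sigma^2d=o(np)$, the risk is $(1+o(1))\big(\frac{\sigma^2d(d-1)}{2np}+2d(1-p)^{n-1}\big)$, and it is attained by semidefinite programming. At higher noise levels it is given by a one-dimensional variational formula. For the orthogonal group, an estimator can beat a random guess exactly when $np/(\sigma^2d)$ exceeds one, whatever the dimension.
\end{abstract}

\section{Introduction}

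Let $G$ be the orthogonal group $\Od$ or the rotation group $\SOd$, with $d\geq2$, and let $Z_1^*,\dots,Z_n^*\in G$ be unknown. In synchronization over $G$, one sees a random graph with independent edges $A_{ij}\sim{\rm Bernoulli}(p)$, $1\leq i<j\leq n$, and on each edge the matrix
\begin{equation}\label{eq:model}
Y_{ij}=Z_i^*Z_j^{*\T}+\sigma W_{ij}\in\mathbb{R}^{d\times d}.
\end{equation}
The entries of the $W_{ij}$ are independent standard Gaussians. The loss and the minimax risk are
$$\ell(Z,Z^*)=\min_{B\in G}\frac1n\sum_{i=1}^n\fnorm{Z_i-Z_i^*B}^2,\qquad \Risk=\inf_{\wh Z\in G^n}\sup_{Z^*\in G^n}\E\,\ell(\wh Z,Z^*),$$
where estimators may be randomized. A random guess shows that $\Risk\leq2d$.

Gao and Zhang \cite{GZ} proved that $\Risk=(1+o(1))\frac{\sigma^2d(d-1)}{2np}$ under three conditions: $d=O(1)$, $np/\log n\to\infty$ and $np/\sigma^2\to\infty$. Their upper bound holds with high probability, and in expectation if also $\sigma^2/p\geq n^{-c}$. We find the risk assuming only that $np\to\infty$. It depends on the signal-to-noise ratio
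$$\lambda=\frac{np}{\sigma^2d}$$
through a problem with a single unknown matrix. Let $Z$ be Haar distributed on $G$, let $\Xi$ be an independent $d\times d$ matrix with i.i.d.\ $\mathcal N(0,1/d)$ entries, and let $P_s$ be the law of
\begin{equation}\label{eq:one}
y=\sqrt s\,Z+\Xi.
\end{equation}
With $\cP(y)$ the point of $G$ nearest to $y$, define
$$r(s)=\E\fnorm{\cP(y)-Z}^2,\qquad \psi(s)=\frac{\KL(P_s\|P_0)}{d^2},$$
and let $s_*(\lambda)$ be the largest maximizer of $\psi(s)-\frac{s^2}{4\lambda}$ over $s\geq0$. We set $r(s_*(\infty))=0$.

\begin{thm}\label{thm:main}
For every $\delta\in(0,1)$ there is a number $D_0$, depending only on $\delta$, with the following property. If $np\geq D_0$, then for both groups, all $d\geq2$ and all $\sigma\geq0$,
$$(1-\delta)\Big[r\big(s_*((1+\delta)\lambda)\big)+2d(1-p)^{n-1}\Big]\leq\Risk\leq(1+\delta)\Big[r\big(s_*((1-\delta)\lambda)\big)+2d(1-p)^{n-1}\Big].$$
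\end{thm}

The function $\lambda\mapsto r(s_*(\lambda))$ is nonincreasing, and the inner factors $1\pm\delta$ allow for possible jumps. In particular, for fixed $d$ and $\lambda$ we have $\Risk\to r(s_*(\lambda))$, except for at most countably many $\lambda$. For large $\lambda$ the formula is explicit.

\begin{thm}\label{thm:high}
Assume $np\to\infty$ and $\frac{np}{\sigma^2d}\to\infty$, with $d\geq2$ otherwise arbitrary. Then, for both groups,
\begin{equation}\label{eq:high}
\Risk=(1+o(1))\left(\frac{\sigma^2d(d-1)}{2np}+2d(1-p)^{n-1}\right).
\end{equation}
The estimator of Section \ref{sec:alg}, which is based on semidefinite programming, attains this risk.
\end{thm}

The second term of (\ref{eq:high}) is the cost of the isolated vertices. Thus the constant of \cite{GZ} remains correct far below the connectivity threshold, as long as $(1-p)^{n-1}=o(1/\lambda)$. At the other end of the noise range, the formula locates the point where estimation becomes impossible.

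\begin{thm}\label{thm:threshold}
Assume $np\to\infty$ and $G=\Od$, with $d\geq2$ arbitrary. Then $\Risk/(2d)\to1$ if and only if $\limsup\lambda\leq1$. The same holds for $G=\SOd$ when $d\to\infty$.
\end{thm}

Up to constants, no assumption is needed at all.

\begin{cor}\label{cor:rate}
For both groups and all $n\geq2$, $p\in(0,1]$, $d\geq2$ and $\sigma\geq0$, the risk $\Risk$ lies between two absolute positive multiples of $d\min\big\{1,\frac{\sigma^2d}{np}+(1-p)^{n-1}\big\}$.
\end{cor}

By the corollary, as $n\to\infty$ the two conditions of Theorem \ref{thm:high} are necessary and sufficient for $\Risk=o(d)$. Our results have two limitations. For bounded $np$ they give the order of the risk but not its constant. For bounded $\lambda$ our optimal estimator uses posterior sampling, and we do not claim that it is efficient.

\paragraph{Related Literature.}
The upper bound of \cite{GZ} extends to growing $d$ when $np\gg d^4+d\log n+\sigma^2d^2$ (Remark 2.1 there), while the lower bound requires bounded $d$. Zhang \cite{Zhang} showed that a spectral method is optimal under the three conditions above. Zhong and Ling \cite{ZL} expanded the maximum likelihood and spectral estimators for growing $d$, when $p=1$ and $\sigma^2d(d+\log n)\lesssim n$. For phase synchronization, semidefinite programming is known to be optimal when $np\gg\sigma^2+\log n$ \cite{GZsdp}.

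For bounded $\lambda$, the closest work is that of Yang, Wee and Fan \cite{YWF}. For $p=1$ they give a quantitative replica formula for the mutual information, with a matrix as order parameter, and prove overlap concentration. They deduce the Bayes error for the products $Z_iZ_j^\T$ in a fixed group, and solve the case $\mathcal{SO}(2)$ completely. The interpolation in our Lemma \ref{lem:overlap} is theirs, and goes back to \cite{KXZ,EK}. We add the reduction to a scalar, the extension to sparse graphs, and the passage to the loss $\ell$ uniformly in $d$. A scalar reduction for signals with i.i.d.\ entries appears in \cite{BKR}. Second moment bounds for synchronization over compact groups were given in \cite{PWBM}. Li \cite{Li} gave low-degree evidence that efficient algorithms fail below the spectral threshold for $\Od$ with $d=n^{o(1)}$. Theorem \ref{thm:threshold} shows that, for the loss $\ell$, every estimator fails there.

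\paragraph{Paper Organization.}
Sections \ref{sec:upper} and \ref{sec:lower} give the two halves of Theorem \ref{thm:high}. Section \ref{sec:bounded} treats bounded $\lambda$. The remaining proofs are in Section \ref{sec:pf}.

\paragraph{Notation.}
For matrices of any size we use the normalized inner product $\ip X{X'}=\Tr(X^\T X')/d$ and norm $|X|=\fnorm X/\sqrt d$. We write $I$ for the identity, $J$ for the all-ones matrix, $\sk(X)=(X-X^\T)/2$, and $\#S$ for the size of a set. The function $h(X)=\max_{B\in G}\ip BX=\ip{\cP(X)}X$ is convex and $1$-Lipschitz. We have $|\cP(X)-B|\leq2|X-B|$ for $B\in G$. Stacking the blocks $Z_i$ into an $nd\times d$ matrix $Z$,
\begin{equation}\label{eq:loss}
\ell(\wh Z,Z)=2d\big(1-h(Z^\T\wh Z/n)\big).
\end{equation}
Throughout,
$$D=np,\qquad\iota=(1-p)^{n-1},\qquad\tau=\sigma\sqrt d=\sqrt{D/\lambda}.$$
The noise in (\ref{eq:model}) is $\tau\Xi_{ij}$, with $\Xi_{ij}$ distributed as $\Xi$. We set $A_{ii}=0$, $A_{ji}=A_{ij}$, $Y_{ji}=Y_{ij}^\T$ and $\Xi_{ji}=\Xi_{ij}^\T$. Each moment of $\opnorm\Xi$ is bounded uniformly in $d$, and a Haar matrix has mean zero. The constants $c,C>0$ are absolute.

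\section{Optimality of Semidefinite Programming}\label{sec:upper}

In this section $D\to\infty$ and $\lambda\to\infty$. If $\sigma=0$, then $o(1/\lambda)$ means zero. Let $\alpha=D^{-1/8}$.

\subsection{The Algorithm}\label{sec:alg}

The following procedure takes a vertex set $\cV$ of size $n$ or $n-1$ and uses only the data inside $\cV$. It returns a set $\cC\subset\cV$ and estimates $(\wh Z_i)_{i\in\cC}$.
\begin{enumerate}
\item Delete all vertices with degree outside $[(1-\alpha)D,(1+\alpha)D]$. Then repeatedly delete any vertex with more than $\alpha D$ deleted neighbors. Let $\cC$ be what remains, and $A_\cC$ its adjacency matrix. Call $\cC$ \emph{regular} if $\#(\cV\setminus\cC)\leq n/D^3$ and $\opnorm{A_\cC-pJ}\leq\alpha D$.
\item If $\cC$ is regular, let the block matrix $\wh X=(\wh X_{ij})_{i,j\in\cC}$ solve
\begin{equation}\label{eq:sdp}
\max\sum_{i<j}A_{ij}\ip{Y_{ij}}{X_{ij}}\quad\text{subject to}\quad X\succeq0,\quad X_{ii}=I\ \text{ for all }i\in\cC.
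\end{equation}
Choose $a\in\cC$ uniformly at random and put $\wh Z_i=\cP(\wh X_{ia})$.
\item Otherwise, replace $\cC$ by a largest connected component of the graph on $\cV$. Take a rooted spanning tree, assign $I$ to the root, and put $\wh Z_i=\cP(Y_{ij})\wh Z_j$ when $j$ is the parent of $i$.
\end{enumerate}
To define the estimator, run the procedure on $[n]$ to get $(\cC,\wh Z)$. For each $i\notin\cC$, run it on $[n]\setminus\{i\}$ to get $(\cC',\wh Z')$. Suppose that $i$ has a neighbor in $\cC'$ and that $\#(\cC\cap\cC')\geq n/3$. Then choose such a neighbor $j$ and a vertex $l\in\cC\cap\cC'$, both uniformly at random, and put
\begin{equation}\label{eq:attach}
\wh Z_i=\cP(Y_{ij})\wh Z_j'\wh Z_l'^\T\wh Z_l.
\end{equation}
In the remaining case, draw $\wh Z_i$ from Haar measure. The estimator solves at most $n+1$ semidefinite programs and does not use $\sigma$.

\subsection{Analysis of the Procedure}

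Trimming as in Step 1 is a standard device for sparse graphs \cite{AK,CO}. The risk can be exponentially small, so we need more than a high-probability bound on the number of lost vertices.

\begin{lemma}\label{lem:core}
For large $D$, Step 1 gives a regular set with probability at least $1-n^{-10}$. Let $\kappa=\#(\cV\setminus\cC)$ for the set $\cC$ that is finally returned. If $p=1$, then $\kappa=0$. If $p<1$, then $\E(1-p)^{-\kappa}=1+o(1)$ and $\Prob(\kappa>n/4)=o(\iota)$.
\end{lemma}

The next lemma identifies the first-order error of the procedure.

\begin{lemma}\label{lem:sdp}
There are a random $B\in G$ and random skew-symmetric matrices $K_i$, determined by $Z^*$ and the run on $\cV$, such that $u_i=|\wh Z_i-Z_i^*e^{K_i}B|$ and $K_i$ satisfy
$$\E\,\frac1n\sum_{i\in\cC}u_i^2=o(1/\lambda),\qquad\E\big(|K_i|^2\,\big|\,A\big)\leq(1+\alpha)\frac{d-1}{2d\lambda}\quad(i\in\cC).$$
\end{lemma}

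We do not prove this by applying a perturbation bound for the polar factor at each vertex, as in \cite{GZ}. Instead we compare the value of (\ref{eq:sdp}) with its value at the test point $(Z_i^*e^{K_i})$. The quadratic noise term in this comparison cannot be bounded by an operator norm, since that norm is too large on very sparse graphs. Lemma \ref{lem:rem} replaces it by a bound of Grothendieck type.

\subsection{Optimal Upper Bound}

\begin{thm}\label{thm:upper}
If $D\to\infty$ and $\lambda\to\infty$, the estimator of Section \ref{sec:alg} satisfies
$$\sup_{Z^*\in G^n}\E\,\ell(\wh Z,Z^*)\leq(1+o(1))\Big(\frac{d-1}{2\lambda}+2d\iota\Big).$$
\end{thm}

Since $\frac{d-1}{2\lambda}=\frac{\sigma^2d(d-1)}{2np}$, this is the upper bound in Theorem \ref{thm:high}.

\section{Minimax Lower Bound}\label{sec:lower}

Give the unknown matrices independent Haar priors, and write them as $Z_i$. As in \cite{GZ}, we first pass to pairs. With $Q=Z^\T\wh Z/n$, (\ref{eq:loss}) gives
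\begin{equation}\label{eq:pairs}
\frac{\ell(\wh Z,Z)}d\geq2(1-|Q|)\geq1-|Q|^2=\frac1{2n^2}\sum_{i\neq j}|\wh Z_i\wh Z_j^\T-Z_iZ_j^\T|^2.
\end{equation}
We then run the van Trees argument \cite{GL} along invariant vector fields instead of in a chart. The Haar prior has zero Fisher information, so nothing is lost as $d$ grows. The result is a Bayesian counterpart of the Cram\'er--Rao bound of \cite{BSAB}.

\begin{lemma}\label{lem:trees}
Fix a graph $A$, vertices $i\neq j$, and $v\in\mathbb R^n$ with $v_i-v_j=1$ and $\mathcal E=\sum_{k<l}A_{kl}(v_k-v_l)^2>0$. Every $G$-valued estimator $\wh T$ satisfies
$$\E|\wh T-Z_iZ_j^\T|^2\geq\frac x{1+x},\qquad x=\frac{(d-1)\sigma^2}{2\mathcal E}.$$
\end{lemma}

If $i$ or $j$ is isolated, then $Z_iZ_j^\T$ is Haar distributed and independent of the data, so the expected error of the pair is $2$. When $D\to\infty$, this has probability $2\iota-(1-p)^{2n-3}=(2-o(1))\iota$. Otherwise, take $v_i=-v_j=1/2$ and all other coordinates zero. Then
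\begin{equation}\label{eq:energy}
\mathcal E\leq(\deg i+\deg j+2)/4.
\end{equation}
With probability $1-o(1)$, both degrees are $(1+o(1))D$. On this event, and for $\lambda\to\infty$, Lemma \ref{lem:trees} bounds the error of the pair below by $(1-o(1))\frac{d-1}{d\lambda}$. The two events are disjoint, so (\ref{eq:pairs}) gives the other half of Theorem \ref{thm:high}.

\begin{thm}\label{thm:lower}
If $D\to\infty$ and $\lambda\to\infty$, then $\Risk\geq(1-o(1))\big(\frac{d-1}{2\lambda}+2d\iota\big)$.
\end{thm}

\section{Bounded Signal-to-Noise Ratio}\label{sec:bounded}

\subsection{The Problem with One Matrix}

In the model (\ref{eq:one}), define
$$m(s)=\E\big|\E(Z|y)\big|^2,\qquad\chi(s)=\E\ip{\cP(y)}Z=1-\frac{r(s)}{2d}.$$
The I-MMSE identity \cite{GSV} says that the derivative in $t$ of the mutual information between $X$ and $\sqrt tX+W$, with $W$ standard Gaussian, is half the minimum mean squared error. Here it reads $\psi'=m/2$. Since $m$ is nondecreasing with values in $[0,1]$, the function $\psi$ is convex, nondecreasing and $\frac12$-Lipschitz.

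\begin{lemma}\label{lem:one}
The following hold for both groups and all $d\geq2$.
\begin{enumerate}
\item $\chi(s)=\E\,h(\E(Z|y))$, $\chi$ is nondecreasing, and $\frac s{1+s}\leq m(s)\leq\chi(s)\leq\sqrt{2s}$.
\item $s_*(\lambda)=\lambda m(s_*(\lambda))$, the ratio $s_*(\lambda)/\lambda$ is nondecreasing, and $\lambda-1\leq s_*(\lambda)\leq\lambda$.
\item For $s\geq1$, $r(s)=(1+O(s^{-1/4}))\frac{d-1}{2s}$, with an absolute implied constant.
\item With $a_G=0$ for $\Od$ and $a_G=2d^{-2}\log2$ for $\SOd$,
$$\exp\big(m(s)^2-a_G\big)\leq(1+s)\Big(1+s-\frac{2s}{1+m(s)}\Big).$$
\end{enumerate}
\end{lemma}

For a matrix $S\succeq0$, let $P_S$ be the law of $ZS^{1/2}+\Xi$, and let $\Psi(S)=d^{-2}\KL(P_S\|P_0)$. The next inequality is the reason why a scalar parameter suffices.

\begin{lemma}\label{lem:scalar}
If $S\succeq0$ has eigenvalues $s_1,\dots,s_d$, then $\Psi(S)\leq\frac1d\sum_{a=1}^d\psi(s_a)$.
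\end{lemma}

\subsection{From Overlaps to the Risk}

Call a sequence of problems with $D\to\infty$ \emph{convergent} if the type of $G$ is fixed, $d$ is constant or tends to infinity, $\lambda\to\mu\in(0,\infty)$, and $\psi$ converges locally uniformly to some $\bar\psi$. The last condition can always be arranged along a subsequence, by the Arzel\`a--Ascoli theorem. Call $\eps\geq0$ \emph{admissible} if
$$\bar\psi(s)-\frac{(s-\eps)^2}{4\mu},\qquad s\geq0,$$
has a unique maximizer $s_\eps$, and then put $q_\eps=(s_\eps-\eps)/\mu$. All maximizers lie in $[\eps,\eps+\mu]$. Increasing $\eps$ can only increase them, so all but countably many $\eps$ are admissible. For the same reason, $0$ is admissible for all but countably many $\mu$. In that case $s_\eps\to s_0$ as $\eps\to0$.

We keep the Haar prior. As is usual (see \cite{LM}), we break the symmetry with side information $Y_i'=\sqrt\eps Z_i+\Xi_i$, $i\in[n]$. Let $\mathcal F$ be the $\sigma$-field generated by the data and the $Y_i'$, and let $M_i=\E(Z_i|\mathcal F)$.

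\begin{lemma}\label{lem:overlap}
Take a convergent sequence and an admissible $\eps$. Let $Z'$ be drawn from the posterior given $\mathcal F$, and let $Q=Z^\T Z'/n$. If $\eps>0$, then $\E|Q-q_\eps I|^2\to0$. If $\eps=0$, then $\E\,h(Q)\geq q_0-o(1)$.
\end{lemma}

The overlap determines $\E|M_i|^2$, but the loss $\ell$ depends on $h(M_i)$. We compute the latter by removing one vertex. The difficulty is that we have no dimension-free Lipschitz bound for the posterior mean in (\ref{eq:one}), and we use convexity in its place.

\begin{lemma}\label{lem:cavity}
For a convergent sequence and an admissible $\eps>0$, we have $\E\,h(M_i)=\chi(s_\eps)+o(1)$.
\end{lemma}

Finally, the side information can be replaced by a copy simulated from the data.

\begin{thm}\label{thm:bounded}
Take a convergent sequence for which $0$ is admissible. For every $\gamma>0$,
$$r(s_0+\gamma)-o(d)\leq\Risk\leq r\big((s_0-\gamma)_+\big)+o(d).$$
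\end{thm}

\section{Proofs}\label{sec:pf}

\subsection{Some Auxiliary Lemmas}

\begin{lemma}[Special case of Theorem 2.1 of \cite{LLV}]\label{lem:llv}
Consider an Erd\H os--R\'enyi graph with $v$ vertices and edge probability $p$. With probability at least $1-v^{-12}$, the following holds for every set of at most $10/p$ vertices. If $A'$ results from deleting all edges that meet the set, and $D'$ is its maximal degree, then $\opnorm{A'-\E A}\leq C(\sqrt{vp}+\sqrt{D'})$.
\end{lemma}

For skew-symmetric $K$ and $V^\circ=e^K-I$, the spectral theorem gives
\begin{equation}\label{eq:exp}
\opnorm{V^\circ}\leq2,\qquad|V^\circ|\leq|K|,\qquad|V^\circ-K|\leq|K^2|,\qquad|V^\circ V^{\circ\T}|\leq|K^2|.
\end{equation}

For the next lemma, fix a graph for which $\cC$ is regular. Let $k=\#\cC$, and let all vertex indices range over $\cC$. The degrees inside $\cC$ lie in $[(1-2\alpha)D,(1+\alpha)D]$. Put $\rho=\lambda^{-1/2}=\tau/\sqrt D$, assume $0<\rho\leq1$, and put $\omega=\sqrt\rho+\sqrt\alpha$. For a family $V=(V_i)$ of $d\times w$ matrices, define $\|V\|^2=\frac1k\sum_i|V_i|^2$ and
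$$\Rem(V)=\frac\tau{kD}\sum_{i<j}A_{ij}\big\langle\Xi_{ij},\,V_iV_j^\T-\tfrac12V_iV_i^\T-\tfrac12V_jV_j^\T\big\rangle.$$

\begin{lemma}\label{lem:rem}
There is a random variable $\zeta\geq0$ with $\E\zeta\leq C\omega\rho^2$ such that $|\Rem(V)|\leq\omega\|V\|^2+\zeta$ for all $w$ and all $V$ with $\max_i|V_i|\leq2$.
\end{lemma}

\begin{proof}
For $x,y\in(\mathbb R^d)^k$, let $\beta(x,y)=\sum_{i<j}A_{ij}x_i^\T\Xi_{ij}y_j$. For $t>0$, let $N_t$ be the supremum of $|\beta(x,y)|$ over $x,y$ in the symmetric convex body
$$\mathcal K_t=\Big\{x:\ \max_i\|x_i\|_2^2\leq4,\ \ \frac1k\sum_i\|x_i\|_2^2\leq t^2\Big\}.$$
For $x,y\in\mathcal K_t$, the decomposition $A_\cC=pJ+(A_\cC-pJ)$ gives
$${\rm Var}\,\beta(x,y)\leq\frac1d\sum_{i,j}A_{ij}\|x_i\|_2^2\|y_j\|_2^2\leq C\frac{kD}d\,t^2\big(\min(t,1)^2+\alpha\big).$$
In the norm that it defines, $\mathcal K_t$ has a $\frac14$-net of size at most $9^{kd}$, and $N_t$ is at most twice the maximum over pairs of net points. Hence
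\begin{equation}\label{eq:Nt}
(\E N_t^4)^{1/4}\leq Ck\sqrt D\,t\big(\min(t,1)+\sqrt\alpha\big).
\end{equation}

We pass from vectors to matrices by the truncation proof of Grothendieck's inequality \cite[Section 3.5]{Ver}. Fix the noise. Let $N_t^*<\infty$ be the supremum of $|\E'\beta(x,y)|$ over random vectors $x,y$ on an auxiliary probability space that satisfy the constraints of $\mathcal K_t$ with $\|\cdot\|_2^2$ replaced by $\E'\|\cdot\|_2^2$. Only second moments matter, so we may take $(x,y)$ centered Gaussian. Let $x_i'=x_i$ if $\|x_i\|_2\leq80$ and $\frac1k\sum_j\|x_j\|_2^2\leq(40t)^2$, and let $x_i'=0$ otherwise. The second case has probability at most $2/40^2$, and $\E'\|x_i\|_2^4\leq3(\E'\|x_i\|_2^2)^2$. By Cauchy--Schwarz, $\E'\|x_i-x_i'\|_2^2\leq\frac1{16}\E'\|x_i\|_2^2$. Define $y'$ likewise. From
$$\beta(x,y)=\beta(x',y')+\beta(x-x',y)+\beta(x',y-y')$$
we get $N_t^*\leq40^2N_t+\frac12N_t^*$, so $N_t^*\leq CN_t$. Taking $x_i=y_i=V_ig/\sqrt d$ with $g\sim\mathcal N(0,I_w)$ shows that
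$$\Big|\sum_{i<j}A_{ij}\ip{\Xi_{ij}}{V_iV_j^\T}\Big|\leq N_t^*\qquad\text{whenever }\|V\|\leq t.$$
Define $\zeta_1=\frac\tau{kD\rho^2}\sum_{l\geq0}2^{-3l/2}N^*_{2^l\rho}$. By (\ref{eq:Nt}), $(\E\zeta_1^4)^{1/4}\leq C\omega$. Using the least $l\geq0$ with $2^l\rho\geq\|V\|$, the terms $V_iV_j^\T$ contribute at most $\zeta_1\sqrt\rho\,(\rho+2\|V\|)^{3/2}$ to $|\Rem(V)|$.

Let $\Gamma_i=\sum_jA_{ij}\Xi_{ij}$. By $|V_i|\leq2$ and H\"older's inequality, the other terms contribute at most
$$\frac\tau{2kD}\sum_i\opnorm{\Gamma_i}|V_i|^2\leq\zeta_2\sqrt\rho\,\|V\|^{3/2},\qquad\zeta_2=\sqrt\rho\,\Big(\frac1{kD^2}\sum_i\opnorm{\Gamma_i}^4\Big)^{1/4},$$
and $(\E\zeta_2^4)^{1/4}\leq C\omega$. Young's inequality now gives
$$|\Rem(V)|\leq\frac\omega8(\rho+2\|V\|)^2+C\omega^{-3}(\zeta_1+\zeta_2)^4\rho^2,$$
which proves the lemma.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:core}, Lemma \ref{lem:sdp} and Theorem \ref{thm:upper}}

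\begin{proof}[Proof of Lemma \ref{lem:core}]
Let $b$ be the number of vertices deleted because of their degree. If $b>n/(2D^3)$, there are $j=\lceil n/(4D^3)\rceil$ vertices whose degrees are all too large or all too small. The sum of the degrees of $j$ given vertices is a sum of independent variables in $[0,2]$, with mean $j(D-O(1))$. By Chernoff's inequality, the probability of this case is at most
$$2(en/j)^je^{-c\alpha^2Dj}\leq2e^{-c'D^{3/4}j}\leq2e^{-c''n^{1/4}}.$$
Next suppose that $1\leq b\leq n/(2D^3)$ and that at least $b$ further vertices are deleted. The first $2b$ deleted vertices then span more than $\alpha Db$ edges. With $x=2b/n\leq D^{-3}$, the probability that some $2b$ vertices do so is at most
$$(e/x)^{2b}(ex/\alpha)^{\alpha Db}\leq x^{\alpha Db/4}\leq(2/n)^{\alpha D/4}.$$
Summing over $b$, we see that at most $n/D^3$ vertices are deleted, with probability at least $1-n^{-11}$. Apply Lemma \ref{lem:llv} to the deleted set and take a principal submatrix. This gives $\opnorm{A_\cC-pJ}\leq C\sqrt D\leq\alpha D$ and proves the first claim. If $p=1$, nothing is deleted and $\cV$ is regular.

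Let $p<1$ and $v=\#\cV$. If $1\leq\kappa\leq n/D^3$, then $p\leq D^{-2}$, and so $(1-p)^{-\kappa}\leq e^{2/D^2}$. If $\kappa>n/D^3$, then $\cC$ is a largest component, and some union of components has a size $j\in[\kappa/4,v/2]$. Indeed, for $\kappa\leq v/2$ we take $\cV\setminus\cC$. Otherwise all components are smaller than $v/2$, and adding them in decreasing order reaches a size in $[v/4,v/2]$. A union of components of size $j\leq v/2$ exists with probability at most $\binom vj(1-p)^{jv/2}$. Therefore
$$\E\big[(1-p)^{-\kappa};\,\kappa>n/D^3\big]\leq\sum_{j>n/(4D^3)}\binom vj(1-p)^{j(v/2-4)}\leq\sum_{j\geq1}\big(4eD^3e^{-D/3}\big)^j=o(1).$$
In the same way, $\Prob(\kappa>n/4)\leq2^n(1-p)^{n(n-1)/32}\leq2^ne^{-cnD}\iota=o(\iota)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sdp}]
If Step 3 is used, take $K_i=0$ and $B=Z_{\rm root}^{*\T}$. Each tree edge adds an error of at most $2\tau|\Xi_{ij}|$, so $\E(u_i^2|A)\leq4n^2\tau^2\leq4n^3/\lambda$. By Lemma \ref{lem:core}, this case contributes $o(1/\lambda)$.

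Now fix a graph for which $\cC$ is regular, and use the notation of Lemma \ref{lem:rem}. Regularity and the degree bounds give
\begin{equation}\label{eq:gap}
(1-3\alpha)\|V\|^2\leq\frac1{kD}\sum_{i<j}A_{ij}|V_i-V_j|^2\leq(1+2\alpha)\|V\|^2,
\end{equation}
where the left inequality requires $\sum_iV_i=0$. In particular $\cC$ is connected, so recovery is exact if $\sigma=0$. Assume $\sigma>0$.

Feasible points of (\ref{eq:sdp}) have the form $X_{ij}=Z_i^*U_iU_j^\T Z_j^{*\T}$ with $U_iU_i^\T=I$. Rename $Z_i^{*\T}\Xi_{ij}Z_j^*$ as $\Xi_{ij}$, which preserves its law. The program then maximizes
$$F(U)=\frac1{kD}\sum_{i<j}A_{ij}\ip{I+\tau\Xi_{ij}}{U_iU_j^\T-I}.$$
Define $K_i=\frac\tau D\sk(\Gamma_i)$. Since $\E|\sk(\Xi)|^2=\frac{d-1}{2d}$, the stated bound on $\E|K_i|^2$ holds. Also $\E|K_i^2|^2\leq C\rho^4$. For any matrix $B_0$ and $V_i=U_i-B_0$, writing $I=\frac12(U_iU_i^\T+U_jU_j^\T)$ gives
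$$U_iU_j^\T-I=\sk\big((V_i-V_j)B_0^\T\big)+V_iV_j^\T-\tfrac12V_iV_i^\T-\tfrac12V_jV_j^\T,$$
and hence
\begin{equation}\label{eq:expand}
F(U)=-\frac1{2kD}\sum_{i<j}A_{ij}|V_i-V_j|^2+\frac1k\sum_i\ip{K_i}{V_iB_0^\T}+\Rem(V).
\end{equation}

\emph{The test point.} Apply (\ref{eq:expand}) to $U_i^\circ=e^{K_i}$, with $B_0=I$ and $V_i^\circ=e^{K_i}-I$. By (\ref{eq:exp}), (\ref{eq:gap}) and Lemma \ref{lem:rem},
\begin{equation}\label{eq:test}
F(U^\circ)\geq\tfrac12\|K\|^2-\tfrac12\|K-V^\circ\|^2-2\omega\|K\|^2-\zeta,\qquad\E\|K-V^\circ\|^2\leq C\rho^4.
\end{equation}

\emph{The maximizer.} Let $U$ correspond to $\wh X$, and apply (\ref{eq:expand}) with $B_0=\bar U=\frac1k\sum_iU_i$. Then $\opnorm{V_i}\leq2$, and
\begin{equation}\label{eq:opt}
F(U)\leq\tfrac12\|K\|^2-\tfrac12\mathcal G+3\omega\|V\|^2+\zeta,\qquad\mathcal G=\|K-V\bar U^\T\|^2+\|V\|^2-\|V\bar U^\T\|^2.
\end{equation}
Write $\bar U=\Lambda O$ with $0\preceq\Lambda\preceq I$ and $OO^\T=I$, and let $\Pi=O^\T\Lambda O$. We have
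$$V_i-K_iO=V_i(I-\Pi)+(V_i\bar U^\T-K_i)O,\qquad(I-\Pi)^2\preceq I-\Pi^2=I-\bar U^\T\bar U.$$
Thus $\|V-KO\|^2\leq2\mathcal G$ and $\|V\|^2\leq4\mathcal G+2\|K\|^2$. Since $F(U)\geq F(U^\circ)$ and $\omega\to0$, (\ref{eq:test}) and (\ref{eq:opt}) give $\E\mathcal G\leq C\omega\rho^2$. Consequently $\E\|V-V^\circ O\|^2\leq C\omega\rho^2$. Next, $I-\Lambda^2=\frac1k\sum_iV_iV_i^\T$, so (\ref{eq:exp}) implies
$$|I-\Lambda|\leq|I-\Lambda^2|\leq4\|V-V^\circ O\|+\frac1k\sum_i|K_i^2|.$$
As $U_i-U_i^\circ O=V_i-V_i^\circ O-(I-\Lambda)O$, we conclude that $\E\|U-U^\circ O\|^2\leq C\omega\rho^2$.

\emph{Rounding.} Take $B=e^{-K_a}Z_a^{*\T}\in G$. Then
$$u_i\leq2|\wh X_{ia}-Z_i^*e^{K_i}B|\leq2|U_i-U_i^\circ O|+2|U_a-U_a^\circ O|.$$
Since $a$ is uniform on $\cC$, we get $\E\frac1k\sum_iu_i^2\leq C\omega\rho^2=o(1/\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $B,K,u$ be given by Lemma \ref{lem:sdp} for the run on $[n]$. We bound $\ell(\wh Z,Z^*)/d$ by $\frac1n\sum_i|\wh Z_i-Z_i^*B|^2$. For $i\in\cC$ we have $|\wh Z_i-Z_i^*B|\leq|K_i|+u_i$, so these vertices contribute at most $(1+o(1))\frac{d-1}{2d\lambda}$ in expectation. If $p=1$, there are no others.

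For a vertex handled by (\ref{eq:attach}), with primes referring to the run on $[n]\setminus\{i\}$,
$$|\wh Z_i-Z_i^*B|\leq\big(2\tau|\Xi_{ij}|+|K_j'|+|K_l'|+|K_l|\big)+\big(u_j'+u_l'+u_l\big).$$
Given $A$, $j$ and $l$, the first bracket has second moment at most $CD/\lambda$. The expected fraction of vertices outside $\cC$ is at most $D^{-3}+n^{-10}$, so this bracket contributes $o(1/\lambda)$. For the second bracket, given both runs, $l$ takes each value with probability at most $3/n$. We may define $j$ whether or not $i\in\cC$. The edges at $i$ are independent of the run on $[n]\setminus\{i\}$. So, given that run and $\#\cC'\geq n/3$, the vertex $j$ also takes each value with probability at most $3/n$. By Lemma \ref{lem:sdp}, the second bracket contributes $o(1/\lambda)$.

A vertex with a Haar estimate has expected squared error $2$. If $\#(\cC\cap\cC')<n/3$, one of the two runs lost more than $n/4$ vertices. By Lemma \ref{lem:core}, the probability of a Haar estimate is therefore at most $\E(1-p)^{\#\cC'}+o(\iota)=(1+o(1))\iota$. Adding the three contributions proves the theorem.
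\end{proof}

\subsection{Proofs of Lemma \ref{lem:trees} and Corollary \ref{cor:rate}}

\begin{proof}[Proof of Lemma \ref{lem:trees}]
We may assume $\sigma>0$. Let $(E_a)$ be the standard Frobenius-orthonormal basis of the skew-symmetric matrices. Then $\sum_aE_a^2=-\nu I$ with $\nu=(d-1)/2$. Let $\partial_a$ be the derivative along the flow $Z_k\mapsto Z_k\exp(tv_kE_a)$, $k\in[n]$, which preserves the prior. For $T=Z_iZ_j^\T$,
$$\partial_aT=Z_iE_aZ_j^\T,\qquad\ip T{\partial_aT}=0,\qquad\sum_a|\partial_aT|^2=\nu,\qquad\sum_a\partial_a^2T=-\nu T.$$
The scores $\xi_a=\sigma^{-1}\sum_{k<l}A_{kl}(v_k-v_l)\Tr(W_{kl}^\T Z_kE_aZ_l^\T)$ are independent $\mathcal N(0,\mathcal E/\sigma^2)$ variables given $Z$. Put $z=\E|\wh T-T|^2$. Integration by parts and Cauchy--Schwarz give
$$\nu\Big(1-\frac z2\Big)=-\sum_a\E\ip{\wh T}{\partial_a^2T}=\E\Big\langle\wh T-T,\sum_a\xi_a\partial_aT\Big\rangle\leq\sqrt{z\nu\mathcal E/\sigma^2}.$$
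If $z\leq1$, this yields $z\geq x(1-z/2)^2\geq x(1-z)$, as required. If $z>1$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
By (\ref{eq:pairs}), isolated vertices give $\Risk\geq d\iota/2$. This is enough if $D<1$, since then $\iota\geq1/e$. If $D\geq1$, the right side of (\ref{eq:energy}) is at most $2D$ with probability at least $1/2$, and Lemma \ref{lem:trees} gives $\Risk\geq cd\min(1,1/\lambda)$.

Theorem \ref{thm:upper} gives the upper bound when $D,\lambda\geq C_0$, for some absolute $C_0$. The bound $\Risk\leq2d$ is enough if $\lambda<C_0$. It is also enough if $D<C_0$ and $p\leq1/2$, since then $\iota\geq e^{-2C_0}$. In the remaining case $n<2C_0$. The graph is disconnected with probability at most $2^n\iota$, so the spanning tree estimator has risk at most $4dn^2\tau^2+4d\,2^n\iota\leq Cd(1/\lambda+\iota)$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:one} and Lemma \ref{lem:scalar}}

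With ${\rm d}U$ denoting Haar measure, define
$$f(X)=d^{-2}\log\int_G\exp\big(d^2\ip XU\big)\,{\rm d}U,$$
and let $\eta$ be its gradient with respect to $\ip\cdot\cdot$. The function $f$ is convex and $1$-Lipschitz. It is invariant under multiplication by $G$ on either side, and under conjugation by $\Od$. In (\ref{eq:one}) we have $\E(Z|y)=\eta(\sqrt sy)$. Also $d^{-2}\log\frac{{\rm d}P_S}{{\rm d}P_0}(y)=f(yS^{1/2})-\frac12\ip SI$. Hence, if $y$ has law $P$ with $\KL(P\|P_0)<\infty$,
\begin{equation}\label{eq:gibbs}
\E f(yS^{1/2})-\tfrac12\ip SI=d^{-2}\big(\KL(P\|P_0)-\KL(P\|P_S)\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:one}]
We begin with an information bound. For Haar $Z\in\Od$, the moment $\E(\Tr Z)^k$ is the dimension of the space of invariant tensors of order $k$. This space is zero for odd $k$, and is spanned by the $(k-1)!!$ pairings for even $k$ \cite{Weyl}. So $\E e^{t\Tr Z}\leq e^{t^2/2}$. Haar measure on $\SOd$ is at most twice that on $\Od$. Applying this to the function $e^x-1-x\geq0$ gives $\E e^{t\Tr Z}\leq2e^{t^2/2}-1\leq e^{t^2}$ on $\SOd$. Let $\mathsf I$ denote mutual information, and let $Z'\in G$ be conditionally independent of $Z$ given $y$. The variational formula for relative entropy and the Gaussian capacity bound give
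\begin{equation}\label{eq:dv}
td\,\E\ip Z{Z'}-\log\E e^{t\Tr Z}\leq\mathsf I(Z;Z')\leq\mathsf I(Z;y)\leq\frac{d^2}2\log(1+s).
\end{equation}

\emph{Part 1.} Almost every $X$ equals $B_1\diag(x)B_2$ with $B_1,B_2\in G$, where $x_1>\dots>x_d>0$ for $\Od$, and $x_1>\dots>x_{d-1}>|x_d|$ for $\SOd$. The invariances of $f$ give $\eta(X)=B_1\diag(z)B_2$ for some $z$. On diagonal matrices, $f$ is convex and invariant under permutations and sign changes (an even number of them for $\SOd$). Compare the gradient at $x$ with the gradient at a reflected point. Monotonicity of the gradient shows that $z$ satisfies the same inequalities as $x$, in the weak sense. So $B_1B_2$ solves the Procrustes problem for both $X$ and $\eta(X)$. That is, $h(\eta(X))=\ip{\cP(X)}{\eta(X)}$, which gives the formula for $\chi$.

Since $\eta(X)$ lies in the convex hull of $G$, we have $h(\eta(X))\geq|\eta(X)|^2$, so $\chi\geq m$. Comparison with the best linear estimator gives $1-m(s)\leq1/(1+s)$. By equivariance, $\chi(t^2)=\E\ip{\cP(tI+\Xi)}I$, which is nondecreasing in $t$ because $\cP$ is a subgradient of $h$. Finally, (\ref{eq:dv}) with $Z'=\cP(y)$ and $t=d\chi(s)/2$ gives $\chi(s)^2\leq2s$.

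\emph{Part 2.} The equation is the first-order condition, and it also holds at $s_*=0$ because $m(0)=0$. Both $s_*$ and $m$ are nondecreasing, hence so is $s_*/\lambda=m(s_*)\leq1$. If $\lambda>1$, the bound $m(s)\geq s/(1+s)$ shows first that $s_*>0$, and then that $s_*\geq\lambda-1$.

\emph{Part 3.} Let $t=s^{-1/2}$ and $K=t\sk(\Xi)$. If $I+V\in G$, then $V+V^\T=-VV^\T$, and so
$$2\ip{I+t\Xi}V=|K|^2-|V-K|^2-t\ip\Xi{VV^\T}.$$
The left side is maximized by $V=\cP(I+t\Xi)-I$, and $|V|\leq2t|\Xi|$. Comparison with $V^\circ=e^K-I$ gives
$$\E|V-K|^2\leq\E|V^\circ-K|^2+t\,\E\opnorm\Xi\big(|V|^2+|V^\circ|^2\big)\leq Ct^3.$$
The claim follows from $r(s)=d\,\E|V|^2$ and $\E|K|^2=t^2\frac{d-1}{2d}$.

\emph{Part 4.} Let $Z'$ be a posterior draw, so that $\E\ip Z{Z'}=m=m(s)$. By (\ref{eq:dv}) with $t=dm$, we have $\mathsf I(Z;Z')\geq\frac{d^2}2(m^2-a_G)$. Since $\E\ip yZ=\E\ip y{Z'}=\sqrt s$,
$$v:=\E\Big|y-\frac{\sqrt s}{1+m}(Z+Z')\Big|^2=1+s-\frac{2s}{1+m}.$$
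The differential entropy of $y$ given $(Z,Z')$ is thus at most that of $\sqrt v\,\Xi$, while given $Z$ alone it equals that of $\Xi$. Hence $\mathsf I(Z';y|Z)\geq-\frac{d^2}2\log v$. By conditional independence,
$$\mathsf I(Z;Z')=\mathsf I(Z';y)-\mathsf I(Z';y|Z)\leq\frac{d^2}2\log\big((1+s)v\big).$$
Comparing the two bounds on $\mathsf I(Z;Z')$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
By invariance we may assume $S=\diag(s_1,\dots,s_d)$. Let $S_t=\diag(\min(s_a,t))$, let $y_t=ZS_t^{1/2}+\Xi$, and let $z_a$ be the $a$th column of $Z$. The I-MMSE identity, applied to each column, gives
$$\frac{\rm d}{{\rm d}t}\Psi(S_t)=\frac1{2d}\sum_{a:\,s_a>t}\E\big\|\E(z_a|y_t)\big\|_2^2.$$
The observation $y_t$ can be simulated from $\sqrt tZ+\Xi$. For the latter observation, each term in the sum equals $m(t)$, by the symmetry between columns. So each term is at most $m(t)=2\psi'(t)$. Integrating over $t$ proves the lemma.
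\end{proof}

\subsection{Proofs of Lemma \ref{lem:overlap}, Lemma \ref{lem:cavity} and Theorem \ref{thm:bounded}}

In this subsection $\theta=\tau^{-2}=\lambda/D$.

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
As in \cite{GV}, we control the graph by Grothendieck's inequality. Let
$$\Delta=\frac1{n^2p}\sup\Big|\sum_{i,j}(A_{ij}-p)\ip{x_i}{y_j}\Big|,$$
where the $x_i,y_j$ range over the unit ball of a Hilbert space. The supremum is at most twice the maximum over scalar signs. Bernstein's inequality and a union bound over the $4^n$ choices of signs give $\E\Delta\leq C/\sqrt D$. We now condition on $A$.

\emph{Interpolation.} Let $N=nd^2$ and $U_i=Z_i^\T Z_i'$, so that $Q=\frac1n\sum_iU_i$. After rotating the noise matrices, the posterior density of $U\in G^n$ is proportional to $e^{H_1(U)}$, where
\begin{align*}
H_1(U)={}&d^2\sum_{i<j}A_{ij}\Big(\theta\ip{U_i}{U_j}+\sqrt\theta\ip{\Xi_{ij}}{U_iU_j^\T}-\frac\theta2\Big)\\
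&+d^2\sum_i\Big(\eps\ip I{U_i}+\sqrt\eps\ip{\Xi_i}{U_i}-\frac\eps2\Big).
\end{align*}
For a fixed matrix $T=BS$ with $B\in\Od$ and $S\succeq0$, and new noise matrices $\Xi_i'$, let
$$H_0(U)=d^2\sum_i\Big(\ip T{U_i}+\ip{\Xi_i'S^{1/2}}{U_i}-\tfrac12\ip SI\Big).$$
Form $H_t$ by giving the deterministic parts of $H_1$ and $H_0$ the weights $t$ and $1-t$, and their Gaussian parts the weights $\sqrt t$ and $\sqrt{1-t}$. For $\mathcal U\subset G^n$ of positive measure, let $\Phi_t(\mathcal U)=N^{-1}\E\log\int_{\mathcal U}e^{H_t}{\rm d}U$.

For two configurations, put $Q'=\frac1n\sum_iU_i^\T U_i'$. We have $\ip{U_iU_j^\T}{U_i'U_j'^\T}=\ip{U_i^\T U_i'}{U_j^\T U_j'}$. So the covariance of $H_1(U)$ and $H_1(U')$, divided by $N$, is $\frac\lambda2|Q'|^2+\eps\ip I{Q'}$ up to an error of at most $\lambda\Delta/2$. The signal terms of $H_1/N$ have the same form, with $Q$ in place of $Q'$. For $H_0$ the corresponding quantities are $\ip S{Q'}$ and $\ip TQ$. In Gaussian integration by parts the constant terms cancel the variances. Completing squares, we obtain
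\begin{equation}\label{eq:interp}
\frac{{\rm d}\Phi_t(\mathcal U)}{{\rm d}t}=\E_t\left[\frac{|\lambda Q+\eps I-T|^2}{2\lambda}-\frac{|\lambda Q'+\eps I-S|^2}{4\lambda}\right]-\frac{|T-\eps I|^2}{2\lambda}+\frac{|S-\eps I|^2}{4\lambda}+O(\lambda\Delta).
\end{equation}
Here $\E_t$ averages over the noise and over two independent draws $U,U'$ from the density on $\mathcal U$ proportional to $e^{H_t}$.

Let $\varphi(s)=\psi(s)-\frac{(s-\eps)^2}{4\lambda}$. First take $\mathcal U=G^n$ and $T=S=sI$. Then $H_t$ defines the posterior of a Gaussian observation model, so $Q$ and $Q'$ have the same law by Bayes' rule. The expectation in (\ref{eq:interp}) is therefore nonnegative. Since $\Phi_0(G^n)=\psi(s)$,
\begin{equation}\label{eq:free-low}
\Phi_1(G^n)\geq\max\varphi-C\lambda\Delta.
\end{equation}
Next let $T$ be arbitrary, and suppose $|\lambda Q+\eps I-T|\leq1/n$ on $\mathcal U$. Let $P_S^B$ be the law of $By$ for $y\sim P_S$. By (\ref{eq:gibbs}) and the invariance of $f$,
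$$\Phi_0(\mathcal U)\leq\E f(BS+\Xi S^{1/2})-\tfrac12\ip SI=\Psi(S)-\mathcal D(T),\qquad\mathcal D(T)=d^{-2}\KL(P_S^B\|P_S).$$
Now use (\ref{eq:interp}), Lemma \ref{lem:scalar}, and the identity
\begin{equation}\label{eq:TS}
|T-xI|^2=|S-xI|^2+2x\ip I{S-T}
\end{equation}
with $x=\eps$. If $s_1,\dots,s_d$ are the eigenvalues of $S$, then together with (\ref{eq:free-low}) these give
\begin{equation}\label{eq:deficit}
\Phi_1(G^n)-\Phi_1(\mathcal U)\geq\mathcal J(T)-C\lambda\Delta-\frac1{\lambda n^2},
\end{equation}
where
$$\mathcal J(T)=\frac1d\sum_a\big(\max\varphi-\varphi(s_a)\big)+\mathcal D(T)+\frac\eps\lambda\ip I{S-T}.$$
All three terms of $\mathcal J$ are nonnegative.

\emph{Concentration.} Choose a $\frac1n$-net $T_1,\dots,T_L$ inside the range of $\lambda Q+\eps I$, with $\log L=O(d^2\log n)=o(N)$. Partition $G^n$ into corresponding cells $\mathcal U_k$, and discard cells of measure zero. Let $X_k=\log\int_{\mathcal U_k}e^{H_1}$ and $X=\log\int e^{H_1}$. The posterior mass of $\mathcal U_k$ is $\pi_k=e^{X_k-X}$, so $\sum_k\pi_k(X-X_k)\leq\log L$. Each $X_k$ is a Lipschitz function of standard Gaussians, with squared constant at most $N(\lambda(1+\Delta)+\eps)$. Gaussian concentration gives
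\begin{align*}
\E\sum_k\pi_k(\E X-\E X_k)&\leq\log L+\E\max_k(X_k-\E X_k)\\
&\leq\log L+\sqrt{2N(\lambda(1+\Delta)+\eps)\log L}.
\end{align*}
Divide by $N$, apply (\ref{eq:deficit}), and average over $A$. If $T$ now denotes the net point of the cell containing the posterior draw, then $\E\mathcal J(T)\to0$.

\emph{Conclusion.} The eigenvalues $s_a$ lie in $[0,\lambda+\eps]$, and $\varphi$ converges locally uniformly to a function with the unique maximizer $s_\eps$. Hence $\E|S-s_\eps I|^2\to0$. If $\eps>0$, we also have $\E\ip I{S-T}\to0$. Then (\ref{eq:TS}) with $x=s_\eps$ proves the first claim.

Let $\eps=0$. If $B\in G$, then $h(T)=\ip IS$. Otherwise $h(T)\geq\ip IS-2\min_as_a/d$. This proves the second claim if $d\to\infty$ or $s_0=0$. Suppose $d$ is constant and $s_0>0$. For $B\notin G$, the quantity $\mathcal D(T)$ depends only on $S$, and does so continuously. It is positive at $S=s_0I$, because Gaussian convolution is injective. Thus $\E\mathcal D(T)\to0$ forces $\Prob(B\notin G)\to0$, and the claim follows again.
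\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cavity}]
Write $s=s_\eps>0$ and $q=q_\eps$. Taking conditional expectations in Lemma \ref{lem:overlap} gives
\begin{equation}\label{eq:means}
\E|Z^\T M/n-qI|^2\to0,\qquad\E|M^\T M/n-qI|^2\to0.
\end{equation}
By symmetry we may take $i=n$, and $\E|M_n|^2\to q$. The convex function $\bar\psi$ is touched from above at $s$ by a parabola of slope $q/2$. So it is differentiable there with $\bar\psi'(s)=q/2$, and convexity gives $m(s)=2\psi'(s)\to q$.

Let $M_j'$, $j<n$, be the posterior means in the problem without vertex $n$. These problems form a convergent sequence with the same limits, so (\ref{eq:means}) applies to them. Define the $\mathcal F$-measurable matrix
$$X=\theta\sum_{j<n}A_{nj}Y_{nj}M_j'+\sqrt\eps\,Y_n'.$$
Conditioning on $(A,Z,M')$ shows that $X=Z_nS_1+\Xi S_2^{1/2}$, with $\Xi$ independent of $(A,Z,M')$ and
$$S_1=\eps I+\theta\sum_{j<n}A_{nj}Z_j^\T M_j',\qquad S_2=\eps I+\theta\sum_{j<n}A_{nj}M_j'^\T M_j'.$$
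The $A_{nj}$ are independent of $(Z,M')$. Replacing them by $p$ changes each sum by at most $\theta^2np=\lambda^2/D$ in mean square. By (\ref{eq:means}), both $S_1$ and $S_2$ therefore approach $(\eps+\mu q)I=sI$ in mean square. So $X^\circ=sZ_n+\sqrt s\,\Xi$ satisfies $\E|X-X^\circ|^2\to0$.

Fix $u>0$ and $t\in(0,s)$, and put $\wt X=X-uM_n$. We use repeatedly that $f$ is convex and $1$-Lipschitz. The equality below holds because $\wt X$ is $\mathcal F$-measurable.
\begin{align*}
\E\ip{\eta(X^\circ)}{M_n}&\geq u^{-1}\E\big[f(X^\circ)-f(X^\circ-uM_n)\big]\geq u^{-1}\E\big[f(X)-f(\wt X)\big]-o(1)\\
&\geq\E\ip{\eta(\wt X)}{M_n}-o(1)=\E\ip{\eta(\wt X)}{Z_n}-o(1)\\
&\geq t^{-1}\E\big[f(\wt X)-f(\wt X-tZ_n)\big]-o(1)\\
&\geq t^{-1}\E\big[f(X^\circ)-f(X^\circ-tZ_n)\big]-2u/t-o(1).
\end{align*}
By (\ref{eq:gibbs}), $\E f(X^\circ)=\psi(s)+s/2$ and $\E f(X^\circ-tZ_n)\leq\psi((s-t)^2/s)+s/2$. Let $n\to\infty$, then $u\to0$, and then $t\to0$. We obtain
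$$\liminf\E\ip{\eta(X^\circ)}{M_n}\geq2\bar\psi'(s)=q.$$
Both $\E|M_n|^2$ and $\E|\eta(X^\circ)|^2=m(s)$ tend to $q$, so $\E|M_n-\eta(X^\circ)|^2\to0$. The lemma follows, since $h$ is $1$-Lipschitz and $\E\,h(\eta(X^\circ))=\chi(s)$ by Lemma \ref{lem:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The risk $\Risk$ equals the Bayes risk under the Haar prior. Indeed, given any estimator, draw independent Haar matrices $O_i$, apply the estimator to $(O_iY_{ij}O_j^\T)$, and return $(O_i^\T\wh Z_i)$. At every $Z^*$, the risk of the new estimator is the average risk of the old one.

Fix an admissible $\eps>0$, and let $\Sigma=n^{-1}\E[(Z-M)(Z-M)^\T|\mathcal F]$. By Lemma \ref{lem:overlap} and (\ref{eq:means}),
$$\E|\Sigma|^2=\E|(Z-M)^\T(Z'-M)/n|^2\to0.$$
Suppose $V\in\mathbb R^{nd\times d}$ has $\opnorm V\leq\sqrt n$ and is conditionally independent of $Z$ given $\mathcal F$. Then
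\begin{equation}\label{eq:decor}
\E|(Z-M)^\T V/n|^2=\E\ip\Sigma{VV^\T/n}\leq\E|\Sigma|\to0.
\end{equation}

\emph{Lower bound.} For any estimator, (\ref{eq:decor}), the convexity of $h$ and Lemma \ref{lem:cavity} give
$$\E\,h(Z^\T\wh Z/n)\leq\E\,h(M^\T\wh Z/n)+o(1)\leq\frac1n\sum_i\E\,h(M_i)+o(1)=\chi(s_\eps)+o(1).$$
By (\ref{eq:loss}), $\Risk\geq r(s_\eps)-o(d)$.

\emph{Upper bound.} Given only the original data, draw $(\wt Z,\wt Y')$ from the conditional law of $(Z,Y')$. Compute $\wt M$ in the same way as $M$, with $\wt Y'$ in place of $Y'$, and put $\wh Z_i=\cP(\wt M_i)$. This estimator needs no side information.

Apply (\ref{eq:decor}) with $V=\wt Z$. Then exchange the roles of the two copies and apply it with $V=M$. This shows that $\E|Z^\T\wt Z/n-M^\T\wt M/n|\to0$. Since $\wt Z$ is a posterior draw for $\eps=0$, Lemma \ref{lem:overlap} gives $\E\,h(M^\T\wt M/n)\geq q_0-o(1)$. With $B=\cP(M^\T\wt M/n)$ and (\ref{eq:means}), we get
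$$\E\,\frac1n\sum_i|M_iB-\wt M_i|^2\leq2|q_\eps-q_0|+o(1).$$
Using (\ref{eq:decor}) with $V=\wh Z$, and $\ip{\wt M_i}{\wh Z_i}=h(\wt M_i)$, we conclude that
$$\E\,h(Z^\T\wh Z/n)\geq\E\,\frac1n\sum_i\ip{M_iB}{\wh Z_i}-o(1)\geq\chi(s_\eps)-\sqrt{2|q_\eps-q_0|}-o(1).$$
Finally let $\eps\to0$ through admissible values. Then $s_\eps\to s_0$ and $q_\eps\to q_0$, and both bounds follow from the monotonicity of $\chi$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:threshold}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the conclusion fails for some $\delta$ along a sequence with $D\to\infty$. Pass to a subsequence on which the type of $G$ is fixed, $d$ is constant or tends to infinity, $\psi$ converges, and $\lambda\to\lambda_0\in[0,\infty]$. If $\lambda_0=\infty$, Theorems \ref{thm:upper} and \ref{thm:lower} and Parts 2 and 3 of Lemma \ref{lem:one} give a contradiction.

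Let $\lambda_0<\infty$. By Lemma \ref{lem:one}, $r(s)/d$ is bounded away from zero for bounded $s$, uniformly in $d$. Also $\iota\to0$. It is therefore enough to show that
\begin{equation}\label{eq:goal}
r\big(s_*((1+\delta)\lambda)\big)-o(d)\leq\Risk\leq r\big(s_*((1-\delta)\lambda)\big)+o(d).
\end{equation}
Adding noise shows that $\Risk$ is nonincreasing in $\lambda$ for fixed $n,p,d$. We also use $2d(1-\sqrt{2s})\leq r(s)\leq2d$.

Assume first that $\lambda_0>0$. Choose $\mu\in(\lambda_0,(1+\delta)\lambda_0)$ for which $0$ is admissible, so that $s_*(\mu)\to s_0$. Theorem \ref{thm:bounded}, applied with signal-to-noise ratio $\mu$, gives $\Risk\geq r(s_0+\gamma)-o(d)$ for every $\gamma>0$. If $s_0=0$, this means that $\Risk=2d-o(d)$. If $s_0>0$, the monotonicity of $s_*(\lambda)/\lambda$ gives $s_*((1+\delta)\lambda)\geq s_0+\gamma$ eventually, for some $\gamma>0$. In both cases the left inequality of (\ref{eq:goal}) holds.

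For the right inequality, choose $\mu\in((1-\delta)\lambda_0,\lambda_0)$ for which $0$ is admissible. If $s_0>0$, then $s_*((1-\delta)\lambda)\leq s_0-\gamma$ eventually, for some $\gamma>0$, and Theorem \ref{thm:bounded} applies. If $s_0=0$, then $s_*((1-\delta)\lambda)\to0$, and $\Risk\leq2d$ is enough.

Finally, let $\lambda_0=0$. Comparison with arbitrarily small $\mu$, for which $s_0\leq\mu$, gives $\Risk=2d-o(d)$. Both sides of (\ref{eq:goal}) are also $2d-o(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Apply Theorem \ref{thm:main} with $\delta\to0$ slowly. Suppose $\limsup\lambda\leq1$. Put $\lambda'=\max(1,(1+\delta)\lambda)$ and $s=s_*(\lambda')$. Then $\lambda'\to1$ and $m(s)=s/\lambda'$. Since $a_G\to0$, Part 4 of Lemma \ref{lem:one} shows that every limit point $\bar s$ of $s$ satisfies
$$e^{\bar s^2}\leq(1+\bar s)^2-2\bar s=1+\bar s^2.$$
Hence $s\to0$, and $\Risk\geq(1-\delta)r(s)=2d-o(d)$.

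Conversely, Parts 1 and 2 of Lemma \ref{lem:one} give $\chi(s_*(\lambda'))\geq1-1/\lambda'$ for all $\lambda'>1$. So $\Risk\leq(1+o(1))2d/\lambda_1$ along any subsequence on which $\lambda\geq\lambda_1>1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AK} N. Alon and N. Kahale. A spectral technique for coloring random 3-colorable graphs. \emph{SIAM J. Comput.} 26, 1997.
\bibitem{BKR} J. Barbier, J. Ko and A. A. Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189.
\bibitem{BSAB} N. Boumal, A. Singer, P.-A. Absil and V. D. Blondel. Cram\'er--Rao bounds for synchronization of rotations. arXiv:1211.1621.
\bibitem{CO} A. Coja-Oghlan. On the Laplacian eigenvalues of $G_{n,p}$. \emph{Combin. Probab. Comput.} 16, 2007.
\bibitem{EK} A. El Alaoui and F. Krzakala. Estimation in the spiked Wigner model: a short proof of the replica formula. arXiv:1801.01593.
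\bibitem{GZ} C. Gao and A. Y. Zhang. Optimal orthogonal group synchronization and rotation group synchronization. arXiv:2109.13491.
\bibitem{GZsdp} C. Gao and A. Y. Zhang. SDP achieves exact minimax optimality in phase synchronization. arXiv:2101.02347.
\bibitem{GL} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.
\bibitem{GV} O. Gu\'edon and R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields} 165, 2016.
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{KXZ} F. Krzakala, J. Xu and L. Zdeborov\'a. Mutual information in rank-one matrix estimation. \emph{IEEE Information Theory Workshop}, 2016.
\bibitem{LLV} C. M. Le, E. Levina and R. Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017. arXiv:1506.00669.
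\bibitem{LM} M. Lelarge and L. Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{Li} Z. Li. Algorithmic contiguity from low-degree heuristic II: predicting detection-recovery gaps. arXiv:2604.17410.
\bibitem{PWBM} A. Perry, A. S. Wein, A. S. Bandeira and A. Moitra. Optimality and sub-optimality of PCA for spiked random matrices and synchronization. arXiv:1609.05573.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Weyl} H. Weyl. \emph{The Classical Groups}. Princeton University Press, 1939.
\bibitem{YWF} K. Y. Yang, T. L. H. Wee and Z. Fan. Asymptotic mutual information in quadratic estimation problems over compact groups. arXiv:2404.10169.
\bibitem{Zhang} A. Y. Zhang. Exact minimax optimality of spectral methods in phase synchronization and orthogonal group synchronization. arXiv:2209.04962.
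\bibitem{ZL} Z. S. Zhong and S. Ling. Uncertainty quantification of spectral estimator and MLE for orthogonal group synchronization. arXiv:2408.05944.
\end{thebibliography}

\end{document}
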